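\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title{A short proof of Tang's weighted inequalities for
pseudo-differential operators and their commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}\quad We show that a weight in Tang's class
$A_p(\varphi)$ becomes a Muckenhoupt weight when it is divided by its
convolution with a negative power of $1+|x|^2$. This fact and the Leibniz
formula give a short proof of Tang's weighted $L^p$ inequalities for
pseudo-differential operators of order zero and their commutators.

\section{Introduction}

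For $0\le\delta<1$, write $S^0_{1,\delta}$ for the set of smooth functions
$\sigma$ on $\R^n\times\R^n$ such that
\[
|\partial_x^\alpha\partial_\xi^\beta\sigma(x,\xi)|
\le C_{\alpha,\beta}(1+|\xi|)^{-|\beta|+\delta|\alpha|}
\qquad\text{for all }\alpha,\beta,
\]
and $L^0_{1,\delta}$ for the set of the corresponding operators
\[
Tf(x)=\int_{\R^n}\sigma(x,\xi)e^{2\pi ix\cdot\xi}\hat f(\xi)\,d\xi .
\]
Operators in $L^0_{1,0}$ are bounded on $L^p(u)$ for $1<p<\infty$ and every
Muckenhoupt weight $u\in A_p$, by a theorem of Miller \cite{M}. Tang \cite{T}
extended this to a larger class of weights, which need not be doubling. Our aim
is to give a short proof of that extension.

We first fix notation. The cube with center $x$ and side $r$ is $Q(x,r)$, and
$\lambda Q(x,r)=Q(x,\lambda r)$. A unit cube is any cube of side $1$. Weights
are locally integrable and positive almost everywhere, and
$\omega(E)=\int_E\omega$. We write $A\sim B$ when $A/B$ is bounded above and
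below by positive constants. Inequalities are stated for
$f\in C_c^\infty(\R^n)$; these functions are dense in $L^p(\omega)$.

Fix $\alpha_0>0$ and put $\varphi(t)=(1+t)^{\alpha_0}$. For $1<p<\infty$, the
class $A_p(\varphi)$ consists of the weights $\omega$ such that, with
$\nu=\omega^{-1/(p-1)}$,
\begin{equation}\label{Ap}
\omega(Q)\,\nu(Q)^{p-1}\le C\big(\varphi(|Q|)\,|Q|\big)^p
\qquad\text{for all cubes }Q.
\end{equation}
For $p=1$ the condition is $\omega(Q)\le C\varphi(|Q|)|Q|\essinf_Q\omega$.
Replacing $\varphi$ by $1$ gives the classes $A_p$.

The main results of \cite{T} are the following.

\begin{thm}\label{t1}
If $T\in L^0_{1,0}$, $1<p<\infty$ and $\omega\in A_p(\varphi)$, then
\[
\|Tf\|_{L^p(\omega)}\le C\|f\|_{L^p(\omega)}.
\]
\end{thm}

\begin{thm}\label{t2}
Under the same hypotheses, for $b\in BMO$ the commutator
$[b,T]f=b\,Tf-T(bf)$ satisfies
\[
\|[b,T]f\|_{L^p(\omega)}\le C\|b\|_{BMO}\|f\|_{L^p(\omega)}.
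\]
\end{thm}

\begin{cor}\label{c1}
Both inequalities hold for $\omega(x)=(1+|x|)^{\gamma_1}|x|^{\gamma_2}$
whenever $\gamma_1\in\R$ and $-n<\gamma_2<n(p-1)$.
\end{cor}

The proof in \cite{T} develops maximal functions, a reverse H\"older inequality
and a good-$\lambda$ inequality for $A_p(\varphi)$, and then estimates a sharp
function of $Tf$. Bui \cite{B} treated more general operators with kernel
estimates and a local Fefferman--Stein inequality. The shortest earlier method
known to us is localization. It goes back to Rychkov \cite{R} and to
Bongioanni, Harboure and Salinas \cite{BHS}; see \cite{HYYZ} for a recent
version. There one splits the operator into a local part and a far part. For
the local part, one extends the weight from each small cube to an $A_p$ weight,
applies the classical theorem and sums over the cubes. The far part needs
kernel decay and a separate weighted estimate.

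We keep from that method the idea of reducing to $A_p$, but we use a single
$A_p$ weight and do not split the operator. We show that
\begin{equation}\label{rep}
\omega(x)=\int_{\R^n}\frac{u(x)}{P(x-z)^p}\,\omega(z)\,dz,
\end{equation}
where $u\in A_p$ and $P$ is a polynomial. The Leibniz formula moves a polynomial
through $T$ exactly. So $T$ is bounded for each of the weights
$u/P(\cdot-z)^p$, uniformly in $z$, and integration in $z$ ends the proof.

The only result quoted in the proof of Theorem \ref{t1} is the classical $A_p$
inequality for Fourier multipliers. Apart from it we use no kernel estimate,
maximal function or reverse H\"older inequality, and Miller's theorem is
reproved on the way. The Leibniz formula, its use for the weights $(1+|x|)^s$,
and the freezing of the variable $x$ in Lemma \ref{miller} are standard devices
in the theory of these operators. To our knowledge, the representation
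\eqref{rep} and its use here are new.

Section 2 proves \eqref{rep}, and Section 3 proves Theorem \ref{t1}. Section 4
contains Theorem \ref{t2}, the corollary, and the two endpoint inequalities
of \cite{T}.

\section{A factorization of $A_p(\varphi)$}

Fix an integer $k$ with $2k>n(1+\alpha_0)$, and put
\[
P(x)=(1+|x|^2)^k,\qquad P_z(x)=P(x-z).
\]

\begin{lem}\label{fact}
Let $1<p<\infty$ and $\omega\in A_p(\varphi)$. Then $v=\omega*P^{-p}$ is finite
and positive, and $u=\omega/v$ belongs to $A_p$. In particular, \eqref{rep}
holds.
\end{lem}

\begin{proof}
Let $Q$ be a unit cube and $x\in Q$. For $j\ge0$, condition \eqref{Ap} for
$2^jQ$ and the inequality $\nu(2^jQ)\ge\nu(Q)$ give
\[
\omega(2^jQ)\le C\,2^{jnp(1+\alpha_0)}\nu(Q)^{1-p}.
\]
Also $P(x-z)\sim1$ for $z\in Q$, and $P(x-z)\sim2^{2kj}$ for
$z\in2^jQ\setminus2^{j-1}Q$, $j\ge1$. Hence, by the choice of $k$,
\begin{equation}\label{chain}
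c\,\omega(Q)\le v(x)\le C\sum_{j\ge0}2^{-2kpj}\omega(2^jQ)
\le C\nu(Q)^{1-p}\le C\omega(Q),
\end{equation}
where the last step is H\"older's inequality. Thus
$v\sim\omega(Q)\sim\nu(Q)^{1-p}$ on $Q$, uniformly over unit cubes. Therefore
\begin{equation}\label{loc}
u\sim\frac{\omega}{\omega(Q)}\quad\text{and}\quad
u^{-1/(p-1)}\sim\frac{\nu}{\nu(Q)}\qquad\text{on }Q.
\end{equation}

Now let $R$ be any cube. If $|R|\le1$, then $R$ lies in a unit cube. So $v$ is
comparable to a constant on $R$, and the $A_p$ condition for $u$ on $R$ follows
from \eqref{Ap}, since $\varphi(|R|)\le2^{\alpha_0}$. If $|R|>1$, cover $R$ by
at most $2^n|R|$ unit cubes. By \eqref{loc}, both $u$ and $u^{-1/(p-1)}$ have
integral at most $C$ over each of them. So both have average at most $C$ over
$R$, and the $A_p$ condition holds again.
\end{proof}

\section{Proof of Theorem \ref{t1}}

We use the following case of the theorem of Coifman and Fefferman \cite{CF} on
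convolution operators; see also \cite{KW} and \cite[Chapters V and VI]{S}.

\begin{thmA}
Let $1<p<\infty$ and $u\in A_p$. If $m\in C^\infty(\R^n)$ satisfies
$|\partial^\beta m(\xi)|\le B(1+|\xi|)^{-|\beta|}$ for $|\beta|\le n+2$, then
the Fourier multiplier with symbol $m$ has norm at most $CB$ on $L^p(u)$. Here
$C$ depends only on $n$, $p$ and a bound for the $A_p$ constant of $u$.
\end{thmA}

If $T\in L^0_{1,0}$ has symbol $\sigma$, let $T_\beta\in L^0_{1,0}$ be the
operator with symbol $(2\pi i)^{-|\beta|}\partial_\xi^\beta\sigma/\beta!$.

\begin{lem}\label{leib}
For every $z\in\R^n$,
\begin{equation}\label{id}
Tf=\sum_{|\beta|\le2k}(\partial^\beta P_z)\,T_\beta(f/P_z).
\end{equation}
Consequently, if each $T_\beta$ in this sum has norm at most $B$ on $L^p(u)$,
then
\begin{equation}\label{poly}
\int_{\R^n}|Tf|^p\,\frac{u}{P_z^{p}}\,dx
\le C_{n,k,p}\,B^p\int_{\R^n}|f|^p\,\frac{u}{P_z^{p}}\,dx .
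\end{equation}
\end{lem}

\begin{proof}
Put $g=f/P_z$. Expanding the polynomial $P_z(y)$ in powers of $y-x$, we get
\begin{align*}
e^{2\pi ix\cdot\xi}\hat f(\xi)
&=\sum_{|\beta|\le2k}\frac{\partial^\beta P_z(x)}{\beta!}
  \int_{\R^n}(y-x)^\beta g(y)e^{2\pi i(x-y)\cdot\xi}\,dy\\
&=\sum_{|\beta|\le2k}\frac{\partial^\beta P_z(x)}{\beta!\,(-2\pi i)^{|\beta|}}\,
  \partial_\xi^\beta\big(e^{2\pi ix\cdot\xi}\hat g(\xi)\big).
\end{align*}
Multiplying by $\sigma(x,\xi)$ and integrating by parts in $\xi$ gives
\eqref{id}. Since $|\partial^\beta P_z|\le C_{n,k}P_z$, it follows that
$|Tf|/P_z\le C_{n,k}\sum_\beta|T_\beta(f/P_z)|$. Taking norms in $L^p(u)$ gives
\eqref{poly}.
\end{proof}

The next lemma is Miller's theorem. We include the proof so that nothing about
symbols depending on $x$ has to be quoted.

\begin{lem}\label{miller}
If $1<p<\infty$ and $u\in A_p$, then every $T\in L^0_{1,0}$ is bounded on
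$L^p(u)$. The bound depends on $u$ only through its $A_p$ constant.
\end{lem}

\begin{proof}
The function $G(x)=2^{-n}e^{-|x_1|-\dots-|x_n|}$ has integral $1$ and is a
fundamental solution of $L=\prod_{j=1}^n(1-\partial_{x_j}^2)$. Hence
$\sigma(\cdot,\xi)=G*L\sigma(\cdot,\xi)$. By Fubini's theorem,
\[
Tf(x)=\int_{\R^n}G(x-z)\,S_zf(x)\,dz,
\]
where $S_z$ is the Fourier multiplier with symbol
$\xi\mapsto(L\sigma)(z,\xi)$. Theorem A bounds the multipliers $(S_z)_\beta$,
$|\beta|\le2k$, on $L^p(u)$ uniformly in $z$. So \eqref{poly} holds for $S_z$
with a constant independent of $z$. By Jensen's inequality and
$G\le CP^{-p}$,
\[
\int|Tf|^pu\,dx\le C\iint|S_zf|^p\frac{u}{P_z^p}\,dx\,dz
\le C\iint|f|^p\frac{u}{P_z^p}\,dx\,dz .
\]
The last integral equals $\|P^{-p}\|_{L^1}\int|f|^pu\,dx$, and
$P^{-p}\in L^1$ because $2k>n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Take $u\in A_p$ from Lemma \ref{fact}. By Lemma \ref{miller}, the finitely many
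operators $T_\beta$, $|\beta|\le2k$, are bounded on $L^p(u)$. So \eqref{poly}
holds for every $z$. Multiply it by $\omega(z)$ and integrate in $z$. By
Tonelli's theorem and \eqref{rep}, the result is
\[
\int_{\R^n}|Tf|^p\omega\,dx\le C\int_{\R^n}|f|^p\omega\,dx. \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{t2}}

For $A_p$ weights we use the general commutator theorem of \'Alvarez, Bagby,
Kurtz and P\'erez \cite{ABKP}.

\begin{thmB}
Let $1<p<\infty$. Suppose that a linear operator $S$ is bounded on $L^p(u)$ for
every $u\in A_p$, with norm controlled by the $A_p$ constant of $u$. Then
$\|[b,S]f\|_{L^p(u)}\le C\|b\|_{BMO}\|f\|_{L^p(u)}$ for all $u\in A_p$ and
$b\in BMO$, with $C$ independent of $b$ and $f$.
\end{thmB}

\begin{proof}[Proof of Theorem \ref{t2}]
By Lemma \ref{miller}, $T$ and the $T_\beta$ are bounded on $L^2$, so \eqref{id}
extends by density to all of $L^2$. Applying it to $f$ and to $bf\in L^2$, we
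obtain
\begin{equation}\label{idb}
[b,T]f=\sum_{|\beta|\le2k}(\partial^\beta P_z)\,[b,T_\beta](f/P_z)
\qquad\text{a.e.}
\end{equation}
Take $u$ from Lemma \ref{fact}. Divide \eqref{idb} by $P_z$ and apply Theorem B
to each $T_\beta$, as Lemma \ref{miller} allows. This gives
\[
\int_{\R^n}|[b,T]f|^p\frac{u}{P_z^p}\,dx
\le C\|b\|_{BMO}^p\int_{\R^n}|f|^p\frac{u}{P_z^p}\,dx
\]
with $C$ independent of $z$. Multiply by $\omega(z)$, integrate in $z$, and use
\eqref{rep}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
The weight $|x|^{\gamma_2}$ is in $A_p$. On a cube of side $r$, the function
$(1+|x|)^{\gamma_1}$ varies by a factor of at most
$(1+\sqrt n\,r)^{|\gamma_1|}$. So \eqref{Ap} holds once
$np\alpha_0\ge|\gamma_1|$.
\end{proof}

The same identities give the endpoint results, Theorems 3.1 and 4.1 of
\cite{T}. Put $\Phi(t)=t(1+\log^+t)$.

\begin{thm}\label{t3}
If $T\in L^0_{1,0}$, $\omega\in A_1(\varphi)$ and $b\in BMO$, then for all
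$\lambda>0$
\[
\omega(\{|Tf|>\lambda\})\le C\int_{\R^n}\frac{|f|}{\lambda}\,\omega\,dx,\qquad
\omega(\{|[b,T]f|>\lambda\})\le
C_b\int_{\R^n}\Phi\Big(\frac{|f|}{\lambda}\Big)\omega\,dx .
\]
\end{thm}

\begin{proof}
Here we quote two further classical facts. Operators in $L^0_{1,0}$ are
Calder\'on--Zygmund operators \cite{AH,S}. For such operators the two stated
inequalities hold with any $A_1$ weight in place of $\omega$ \cite{CF,P}.

Put $v=\omega*P^{-1}$ and $u=\omega/v$. The chain \eqref{chain} holds for $p=1$
with $\essinf_Q\omega$ in place of $\nu(Q)^{1-p}$. So
$v\sim\omega(Q)\sim\essinf_Q\omega$ on each unit cube $Q$, whence $u(Q)\le C$
and $u\ge c$ almost everywhere. The two cases in the proof of Lemma \ref{fact}
now show that $u\in A_1$.

Let $E=\{|[b,T]f|>\lambda\}$. On $Q(z,1)$ the coefficients
$\partial^\beta P_z$ in \eqref{idb} are bounded uniformly in $z$. The $A_1$
inequality for the $[b,T_\beta]$, and $\Phi(t/s)\le\Phi(t)/s$ for $s\ge1$, give
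\[
u\big(E\cap Q(z,1)\big)
\le C_b\int\Phi\Big(\frac{|f|}{\lambda P_z}\Big)u\,dx
\le C_b\int\Phi\Big(\frac{|f|}{\lambda}\Big)\frac{u}{P_z}\,dx .
\]
Multiply by $\omega(z)$ and integrate in $z$. The right side becomes
$C_b\int\Phi(|f|/\lambda)\,\omega\,dx$. The left side becomes
$\int_Eu(x)\,\omega(Q(x,1))\,dx\sim\int_Euv\,dx=\omega(E)$. For $T$ itself, use
\eqref{id} and replace $\Phi(t)$ by $t$.
\end{proof}

\noindent{\bf Remark.}\quad As noted in \cite{T}, the results also hold for
$T\in L^0_{1,\delta}$ with $0<\delta<1$. These are Calder\'on--Zygmund operators
\cite{AH,S}, so they satisfy the conclusion of Lemma \ref{miller}. Since
$S^0_{1,\delta}$ is closed under $\partial_\xi$, the rest of the argument is
unchanged.

\begin{thebibliography}{99}

\bibitem{ABKP} J. \'Alvarez, R. Bagby, D. Kurtz and C. P\'erez,
Weighted estimates for commutators of linear operators,
Studia Math. 104 (1993), 195--209.

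\bibitem{AH} J. \'Alvarez and J. Hounie,
Estimates for the kernel and continuity properties of pseudo-differential
operators, Ark. Mat. 28 (1990), 1--22.

\bibitem{BHS} B. Bongioanni, E. Harboure and O. Salinas,
Classes of weights related to Schr\"odinger operators,
J. Math. Anal. Appl. 373 (2011), 563--579.

\bibitem{B} T. A. Bui,
Weighted norm inequalities for pseudo-differential operators and their
commutators, arXiv:1202.5055.

\bibitem{CF} R. Coifman and C. Fefferman,
Weighted norm inequalities for maximal functions and singular integrals,
Studia Math. 51 (1974), 241--250.

\bibitem{HYYZ} T. Hyt\"onen, D. Yang, W. Yuan and M. Zhang,
Local matrix Muckenhoupt weights and quantitative weighted inequalities
achieving global best known exponents, arXiv:2609.19597.

\bibitem{KW} D. Kurtz and R. Wheeden,
Results on weighted norm inequalities for multipliers,
Trans. Amer. Math. Soc. 255 (1979), 343--362.

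\bibitem{M} N. Miller,
Weighted Sobolev spaces and pseudodifferential operators with smooth symbols,
Trans. Amer. Math. Soc. 269 (1982), 91--109.

\bibitem{P} C. P\'erez,
Endpoint estimates for commutators of singular integral operators,
J. Funct. Anal. 128 (1995), 163--185.

\bibitem{R} V. Rychkov,
Littlewood--Paley theory and function spaces with $A_p^{\rm loc}$ weights,
Math. Nachr. 224 (2001), 145--180.

\bibitem{S} E. Stein,
Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory
Integrals, Princeton Univ. Press, Princeton, 1993.

\bibitem{T} L. Tang,
Weighted norm inequalities for pseudo-differential operators with smooth
symbols and their commutators, arXiv:1006.4685.

\end{thebibliography}

\end{document}
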